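\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}

\begin{document}

\title[A short proof of quantitative unique continuation]
{A short proof of quantitative unique continuation for higher order
elliptic equations with singular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhu's bound on the vanishing order of solutions to
polyharmonic equations with a singular potential and lower order derivative
terms. It uses one $L^2$ Carleman estimate, with no derivatives on its left
side, and one interior estimate, applied on balls where the Carleman weight is
nearly constant. All dimensions are treated at once, and the dependence on the
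potential improves in dimensions $n\le 4m-2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the vanishing order of solutions to
\begin{equation}\label{eq}
\Delta^m u+\sum_{1\le|\alpha|\le\alpha_0}V_\alpha D^\alpha u+V_0u=0
\quad\text{in }\B_{10}\subset\R^n,
\end{equation}
where $n\ge2$, $m\ge1$, and $\alpha_0$ is an integer with
$0\le\alpha_0<\frac{3m}{2}$. The coefficients may be complex valued, with
$V_\alpha\in L^\infty(\B_{10})$ for $\alpha\ne0$ and $V_0\in L^s(\B_{10})$. By
a solution we mean a bounded function $u\in W^{\alpha_0,2}_{loc}$ that
satisfies \eqref{eq} in the sense of distributions. We impose the usual
normalization
\begin{equation}\label{normal}
\|u\|_{L^\infty(\B_1)}\ge1,\qquad \|u\|_{L^\infty(\B_{10})}\le\hat C.
\end{equation}
We say that the vanishing order of $u$ at $x_0$ is at most $N$ if
$\|u\|_{L^\infty(\B_r(x_0))}\ge cr^N$ for some $c>0$ and all small $r$. The
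problem is to bound $N$ by the norms of the coefficients.

For second order equations the subject begins with the bound $C\sqrt\lambda$ of
Donnelly and Fefferman \cite{DF88} for Laplace eigenfunctions. For
$\Delta u+V_0u=0$, Bourgain and Kenig \cite{BK05} obtained
$C(1+\|V_0\|_{L^\infty}^{2/3})$, and Bakri \cite{Bak12} and Zhu \cite{Zhu16}
obtained $C(1+\|V_0\|_{W^{1,\infty}}^{1/2})$. Singular coefficients were
studied by Klein and Tsang \cite{KT16}, Davey and Zhu \cite{DZ19}, Davey
\cite{Dav20}, and recently Malinnikova and Zhu \cite{MZ26}.

For higher order equations, the threshold $\frac{3m}{2}$ for the order of the
perturbation goes back to Protter \cite{P60}. Strong unique continuation with
singular coefficients was proved by Lin \cite{L07}, and quantitative results
followed in \cite{LNW11, Zhu16}. The theorem that we reprove is due to Zhu
\cite[Theorem 1]{Zhu18}. It states that for $m\ge2$ the vanishing order in
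$\B_1$ is at most
\[
C\Big(1+\sum_{1\le|\alpha|\le\alpha_0}\|V_\alpha\|_{L^\infty}^{\mu_\alpha}
+\|V_0\|_{L^s}^{\nu_*}\Big),\qquad \mu_\alpha=\frac{2}{3m-2|\alpha|},
\]
where
\begin{equation}\label{cases}
\nu_*=\begin{cases}
\dfrac{2s}{3ms-2n}&\text{if } n>4m-2,\ s>\frac{2n}{3m},\\[2ex]
\dfrac{2s}{3ms-2n-n(s-2)\varepsilon}&\text{if } n=4m-2,\ s>\frac{4(2m-1)}{3m},\\[2ex]
\dfrac{2s}{3ms-4(2m-1)}&\text{if } 2\le n<4m-2,\ s>\frac{4(2m-1)}{3m}.
\end{cases}
\end{equation}
Here $\varepsilon>0$ is any sufficiently small number, $C$ depends on
$n,m,s,\hat C$ (and on $\varepsilon$ in the second case), and exponents are
read as limits when $s=\infty$. Teng, Wang and Zhu \cite{TWZ26} have since
given a frequency function proof for $\Delta^2u+V_0u=0$ with bounded $V_0$,
with the logarithmic dependence on $\hat C$ that also appears below. See
\cite{W26} for bi-Laplace equations with $C^2$ coefficients. We know of no
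proof of the full theorem other than the original one.

Our result is a single statement for all $n$ and $m$. Put
\[
\nu=\frac{2s}{3ms-2n},\qquad
M=1+\sum_{1\le|\alpha|\le\alpha_0}\|V_\alpha\|_{L^\infty}^{\mu_\alpha}
+\|V_0\|_{L^s}^{\nu}.
\]

\begin{theorem}\label{main}
Assume that $2\le s\le\infty$ and $s>\frac{2n}{3m}$. Let $u$ be a solution to
\eqref{eq} satisfying \eqref{normal}. Then for all $x_0\in\B_1$ and
$0<r\le\frac12$,
\[
\|u\|_{L^\infty(\B_r(x_0))}\ge r^{C(M+\log\hat C)},
\]
where $C=C(n,m,s)$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains all three cases of Zhu's theorem. For $m\ge2$ we
have $\frac{4(2m-1)}{3m}\ge2$, so each line of \eqref{cases} implies $s>2$,
$s>\frac{2n}{3m}$ and $\nu\le\nu_*$. Hence
$\|V_0\|_{L^s}^\nu\le1+\|V_0\|_{L^s}^{\nu_*}$; also
$M+\log\hat C\le(1+\log\hat C)M$. In the second case the loss $\varepsilon$
disappears, and in the third case $\nu<\nu_*$ for every finite $s$. We do not
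claim that $\nu$ is optimal. For $m=1$ and small $s$, better exponents are
known \cite{Dav20, MZ26}.
\end{remark}

As in \cite{BK05, Zhu18}, rescaling turns Theorem \ref{main} into a lower bound
at infinity.

\begin{theorem}\label{infty}
Let $s$ be as in Theorem \ref{main}. Let $u$ solve \eqref{eq} in $\R^n$, with
$\|V_\alpha\|_{L^\infty(\R^n)}\le A$ for $\alpha\neq0$,
$\|V_0\|_{L^s(\R^n)}\le A$, $\|u\|_{L^\infty(\R^n)}\le\hat C$ and $|u(0)|\ge1$.
Then for $R\ge2$,
\[
\inf_{|x_0|=R}\|u\|_{L^\infty(\B_1(x_0))}\ge\exp(-CR^\Theta\log R),
\qquad \Theta=\frac{4m-2k}{3m-2k},\quad k=\max\Big\{\alpha_0,\frac ns\Big\},
\]
where $C=C(n,m,s,A,\hat C)$.
\end{theorem}

\begin{remark}
The exponents in \cite[Theorem 2]{Zhu18} are obtained from the same scaling
with $\nu_*$ in place of $\nu$, so Theorem \ref{infty} contains that result.
\end{remark}

The proof in \cite{Zhu18} builds the lower order terms into the Carleman
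estimate. This requires weighted bounds for all derivatives of order less than
$2m$, and then $L^2\to L^p$ Carleman estimates in three ranges of dimension. A
Caccioppoli inequality, an $L^\infty$ estimate and a chain of balls complete the
argument. We instead estimate the lower order terms before any weight is
introduced. On a ball of radius $\ell\le1/M$, interior regularity shows that
$V_\alpha D^\alpha u$ and $V_0u$ are controlled in $L^2$ by
$\|V_\alpha\|_{L^\infty}\ell^{-|\alpha|}$ and $\|V_0\|_{L^s}\ell^{-n/s}$ times
the $L^2$ norm of $u$ on the doubled ball. The Carleman weight with parameter
$\tau$ is nearly constant at the scale $\ell=|x|/\tau$, and the Carleman
estimate gains the factor $\ell^{-3m/2}$. This factor dominates once $\tau$ is a
large multiple of $M$, which accounts for the exponents $\mu_\alpha$ and $\nu$.
The same interior estimate handles the cutoff errors and the passage from $L^2$
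to $L^\infty$.

The ingredients are classical, and our contribution is this way of combining
them. Convexified power weights, and the integration by parts in logarithmic
polar coordinates, are standard \cite{H83, DF88, BK05}; a weight of the form
used here appears in \cite{Bak12}. We follow \cite{Zhu18} in iterating a second
order estimate with shifted weights, and in rescaling to make the coefficients
small. Applying the Carleman estimate once on a large ball, and absorbing the
outer error by the choice of $\tau$, is as in \cite{BK05}. The only results we
use without proof are the Calder\'on--Zygmund, Sobolev and Gagliardo--Nirenberg
theorems.

Section \ref{sec:carl} states the Carleman estimate and two elementary
properties of the weight. The estimate is proved in Section \ref{sec:proof}.
Section \ref{sec:van} contains the interior estimate, a three-ball inequality
and the proof of Theorem \ref{main}, and Section \ref{sec:inf} contains the
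proof of Theorem \ref{infty}. We write $\B_r(x)$ for the open ball with center
$x$ and radius $r$, and $\B_r=\B_r(0)$. Unless stated otherwise, constants
depend only on $n$, $m$ and $s$.

\section{Carleman estimates}\label{sec:carl}

For $\tau\ge1$ and $x\ne0$, define a weight and a length scale by
\[
w(x)=|x|^{-10\tau}e^{\tau|x|},\qquad \rho(x)=\frac{|x|}{\tau}.
\]
The weight is a decreasing function of $|x|$ in $\B_{10}$, and we also write
$w(a)$ for its value on the sphere $|x|=a$.

\begin{theorem}\label{carl}
If $\tau\ge1$ and $f\in W^{2m,2}(\R^n)$ has compact support in
$\B_9\setminus\{0\}$, then
\begin{equation}\label{carleq}
\|w\rho^{-3m/2}f\|_{L^2}\le\|w\Delta^mf\|_{L^2}.
\end{equation}
\end{theorem}

The next lemma converts unweighted estimates on the balls
\[
Q_y=\B_{\rho(y)}(y),\qquad Q_y^*=\B_{2\rho(y)}(y)\qquad(y\ne0)
\]
into weighted estimates on $\R^n$.

\begin{lemma}\label{weight}
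Let $\tau\ge40$.

\textup{(i)} If $x\in Q_y^*$, then
$\frac{19}{20}\le\frac{|x|}{|y|}\le\frac{21}{20}$. If also
$Q_y^*\subset\B_9$, then $e^{-40}\le\frac{w(x)}{w(y)}\le e^{40}$.

\textup{(ii)} For every measurable function $F$ on $\R^n$,
\[
C^{-1}\|F\|_{L^2}^2
\le\int_{\R^n}\|F\|_{L^2(Q_y)}^2\frac{dy}{\rho(y)^n}
\le\int_{\R^n}\|F\|_{L^2(Q_y^*)}^2\frac{dy}{\rho(y)^n}
\le C\|F\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
The first claim in (i) holds because $|x-y|<2|y|/\tau\le|y|/20$. The second
follows from $|\nabla\log w(x)|\le10\tau/|x|\le20/\rho(y)$ on $Q_y^*$. For
(ii), fix $x\neq0$. By (i), $\rho(y)$ is within a factor $2$ of $\rho(x)$
whenever $x\in Q_y^*$, and
\[
\B_{\rho(x)/2}(x)\subset\{y:x\in Q_y\}\subset\{y:x\in Q_y^*\}
\subset\B_{4\rho(x)}(x).
\]
So both middle sets have measure comparable to $1$ with respect to
$\rho(y)^{-n}dy$, and Fubini's theorem gives (ii).
\end{proof}

\section{Proof of Carleman estimates}\label{sec:proof}

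\begin{proof}[Proof of Theorem \ref{carl}]
By mollifying and separating real and imaginary parts, we may take
$f\in C_0^\infty(\B_9\setminus\{0\})$ real valued. Write
$\|f\|_\sigma=\big\||x|^{-\sigma}e^{\tau|x|}f\big\|_{L^2}$. It suffices to show
that
\begin{equation}\label{step}
\tau^{3/2}\|f\|_{\sigma+3/2}\le\|\Delta f\|_\sigma
\qquad\text{for all }\sigma\ge10\tau.
\end{equation}
Indeed, $m$ applications of \eqref{step} give
$\|\Delta^mf\|_{10\tau}\ge\tau^{3m/2}\|f\|_{10\tau+3m/2}$, which is
\eqref{carleq}.

Let $x=e^t\omega$ with $\omega\in S^{n-1}$, so that $dx=e^{nt}\,dt\,d\omega$.
Primes denote derivatives in $t$. Set
\[
\kappa=\frac{n-2}{2},\qquad h(t)=\tau e^t-(\sigma+1)t,\qquad
v=e^{h+\kappa t}f.
\]
Since $e^{2t}\Delta=(\partial_t+\kappa)^2+\Delta_\omega-\kappa^2$, we have
\[
\|f\|_{\sigma+3/2}^2=\iint e^tv^2\,dt\,d\omega,\qquad
\|\Delta f\|_\sigma^2=\iint(Sv-Av)^2\,dt\,d\omega,
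\]
where
\[
Sv=v''+(h')^2v+(\Delta_\omega-\kappa^2)v,\qquad Av=2h'v'+h''v.
\]
Integrating by parts in $L^2(dt\,d\omega)$, we find
\begin{align*}
\langle v'',Av\rangle&=\iint\Big(-2h''(v')^2+\tfrac12h^{(4)}v^2\Big),\\
\langle(h')^2v,Av\rangle&=-2\iint(h')^2h''v^2,\\
\langle(\Delta_\omega-\kappa^2)v,Av\rangle
&=-\iint\partial_t\Big[h'\big(|\nabla_\omega v|^2+\kappa^2v^2\big)\Big]=0.
\end{align*}
Now $h''=h^{(4)}=\tau e^t$, and on the support of $v$ we have
$-h'=\sigma+1-\tau e^t\ge\tau+1$. Therefore
\[
\|\Delta f\|_\sigma^2\ge-2\langle Sv,Av\rangle
=\iint\tau e^t\Big(4(v')^2+\big(4(h')^2-1\big)v^2\Big)
\ge\tau^3\iint e^tv^2 .
\]
This is \eqref{step}.
\end{proof}

\section{Vanishing order}\label{sec:van}

Fix
\[
p=\min\{s,n\},\qquad \gamma=\min\Big\{\frac12,\ \frac{3m}{2}-\frac ns\Big\}.
\]
The assumptions on $s$ give $2\le p\le s$, $2mp>n$ and $\gamma>0$. We recall
two standard facts.

\smallskip
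\noindent(CZ) Let $1<q<\infty$. A distribution $g$ with
$\Delta^mg\in L^q_{loc}$ belongs to $W^{2m,q}_{loc}$. If moreover $g$ has
compact support in $\B_2$, then
$\|g\|_{W^{2m,q}}\le C(n,m,q)\|\Delta^mg\|_{L^q}$. This is the
Calder\'on--Zygmund theorem for $\Delta$ \cite[Section 9.4]{GT}, applied $m$
times, together with Weyl's lemma and Poincar\'e's inequality.

\smallskip
\noindent(GN) Since $2\le p<\infty$ and $2mp>n$, there is
$\theta=\theta(n,m,p)\in(0,1)$ such that, for $1\le b\le2$,
\[
\|g\|_{W^{2m-1,p}(\B_b)}+\|g\|_{L^\infty(\B_b)}
\le C\|g\|_{W^{2m,p}(\B_b)}^\theta\|g\|_{L^2(\B_b)}^{1-\theta}.
\]
This is the Gagliardo--Nirenberg inequality on a ball \cite{N59}.

\smallskip
Every solution $u$ belongs to $W^{2m,p}_{loc}$, and in particular is
continuous. To see this, suppose that $u\in W^{\alpha_0,q}_{loc}$ with
$2\le q\le p$. As $u$ is bounded, \eqref{eq} gives $\Delta^mu\in L^q_{loc}$, so
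$u\in W^{2m,q}_{loc}$ by (CZ). Since $\alpha_0\le2m-1$, Sobolev's embedding
lets us repeat the argument with $\frac1q$ replaced by
$\max\{\frac1q-\frac1n,\frac1p\}$. Starting from $q=2$, we reach $q=p$ in
finitely many steps.

The equation enters the rest of the proof only through the following interior
estimate.

\begin{lemma}\label{local}
Let $u$ be a solution to \eqref{eq}, let $0<\ell\le1/M$, and suppose that
$\B_{2\ell}(y)\subset\B_{10}$. Then
\begin{gather}
\ell^{n/2}\|u\|_{L^\infty(\B_\ell(y))}
+\sum_{|\alpha|\le2m}\ell^{|\alpha|}\|D^\alpha u\|_{L^2(\B_\ell(y))}
\le C\|u\|_{L^2(\B_{2\ell}(y))},\label{loc1}\\
\|\Delta^mu\|_{L^2(\B_\ell(y))}
\le C(M\ell)^\gamma\,\ell^{-3m/2}\|u\|_{L^2(\B_{2\ell}(y))}.\label{loc2}
\end{gather}
\end{lemma}

\begin{proof}
The function $v(z)=u(y+\ell z)$ solves an equation of the form \eqref{eq} in
$\B_2$, with coefficients
$\tilde V_\alpha(z)=\ell^{2m-|\alpha|}V_\alpha(y+\ell z)$. By the definition of
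$M$,
\[
\|\tilde V_\alpha\|_{L^\infty}\le\ell^{\frac m2}(M\ell)^{\frac{3m}{2}-|\alpha|}
\quad(\alpha\ne0),\qquad
\|\tilde V_0\|_{L^s}\le\ell^{\frac m2}(M\ell)^{\frac{3m}{2}-\frac ns}.
\]
All these norms are at most $\delta:=\ell^{m/2}(M\ell)^\gamma\le1$. We may
assume that $\|v\|_{L^2(\B_2)}=1$. For $1\le a\le\frac32$ put
\[
\Phi(a)=\|v\|_{W^{2m,p}(\B_a)},\qquad
\Psi(a)=\|v\|_{W^{2m-1,p}(\B_a)}+\|v\|_{L^\infty(\B_a)}.
\]
Since $\alpha_0\le 2m-1$ and $p\le s$, the equation gives
\begin{equation}\label{rhs}
\|\Delta^mv\|_{L^p(\B_a)}\le C\delta\,\Psi(a).
\end{equation}
For $1\le a<b\le\frac32$, choose $\zeta\in C_0^\infty(\B_b)$ with $\zeta=1$ on
$\B_a$ and $|D^\beta\zeta|\le C(b-a)^{-|\beta|}$ for $|\beta|\le 2m$. By (CZ),
Leibniz's rule, \eqref{rhs} and (GN),
\[
\Phi(a)\le C\|\Delta^m(\zeta v)\|_{L^p}\le C(b-a)^{-2m}\Psi(b)
\le C(b-a)^{-2m}\Phi(b)^\theta .
\]
Let $N=\frac{2m}{1-\theta}$ and
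$K=\sup_{1\le a<3/2}(\frac32-a)^N\Phi(a)$, which is finite. Take $b$ midway
between $a$ and $\frac32$. Since $N-2m=N\theta$, the last display gives
$K\le CK^\theta$, so $K\le C$. Thus $\Phi(1)\le C$. Then $\Psi(1)\le C$ by
(GN), and $\|\Delta^mv\|_{L^p(\B_1)}\le C\delta$ by \eqref{rhs}. As $p\ge2$,
scaling back gives \eqref{loc1} and \eqref{loc2}.
\end{proof}

We now combine Lemma \ref{local} with the Carleman estimate to obtain a
three-ball inequality.

\begin{lemma}\label{three}
There are constants $C_0$ and $C$ such that every solution $u$ to \eqref{eq}
satisfies
\begin{equation}\label{threeeq}
\|u\|_{L^\infty(\B_2(x_0))}\le r^{-C\tau}\|u\|_{L^\infty(\B_r(x_0))}
+e^{-\tau/2}\|u\|_{L^\infty(\B_7(x_0))}
\end{equation}
for all $x_0\in\B_1$, $0<r\le\frac12$ and $\tau\ge C_0M$.
\end{lemma}

\begin{proof}
Translate $x_0$ to the origin, so that the equation holds in $\B_9$, and take
$C_0\ge40$. Consider the two unions of annuli
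\[
T=\Big\{\frac r4\le|x|\le\frac r2\Big\}\cup\{5\le|x|\le6\},\qquad
E=\Big\{\frac r8<|x|<r\Big\}\cup\{4<|x|<7\}.
\]
Choose a smooth function $\eta$ which equals $1$ for $\frac r2\le|x|\le5$,
vanishes for $|x|\le\frac r4$ and for $|x|\ge6$, and satisfies
$|D^\beta\eta|\le C|x|^{-|\beta|}$ for $|\beta|\le2m$. Let $f=\eta u$, and
extend $f$ and $\mathbf 1_Eu$ by zero.

We claim that for every $y\ne0$,
\begin{equation}\label{ball}
\|w\Delta^mf\|_{L^2(Q_y)}
\le C\Big(\frac M\tau\Big)^\gamma\|w\rho^{-3m/2}f\|_{L^2(Q_y^*)}
+C\|w\rho^{-2m}\mathbf 1_Eu\|_{L^2(Q_y^*)}.
\end{equation}
This is trivial if $\eta\equiv0$ on $Q_y^*$. Otherwise Lemma \ref{weight}(i)
shows that $Q_y^*\subset\B_7$, and that $w$ and $\rho$ are comparable on
$Q_y^*$ to their values at $y$. Also $\rho(y)\le7/\tau\le1/M$, so Lemma
\ref{local} applies with $\ell=\rho(y)$. If $\eta\equiv1$ on $Q_y^*$, then
$f=u$ there, and \eqref{loc2} bounds the left side of \eqref{ball} by the first
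term on the right. In the remaining case $Q_y^*$ meets $T$, so $Q_y^*\subset E$
by Lemma \ref{weight}(i). Since $|D^\beta\eta|\le C\rho(y)^{-|\beta|}$ on
$Q_y$, Leibniz's rule and \eqref{loc1} give
$\|\Delta^mf\|_{L^2(Q_y)}\le C\rho(y)^{-2m}\|u\|_{L^2(Q_y^*)}$. The left side
of \eqref{ball} is then bounded by the second term, and the claim follows.

Square \eqref{ball} and integrate against $\rho(y)^{-n}dy$. By Theorem
\ref{carl} and Lemma \ref{weight}(ii),
\[
\|w\rho^{-3m/2}f\|_{L^2}\le\|w\Delta^mf\|_{L^2}
\le C\Big(\frac M\tau\Big)^\gamma\|w\rho^{-3m/2}f\|_{L^2}
+C\|w\rho^{-2m}u\|_{L^2(E)}.
\]
These norms are finite, and for large $C_0$ the first term on the right is
absorbed by the left side. On $\B_3\setminus\B_r$ we have $f=u$, $\rho\le1$ and
$w\ge w(3)$. As $w$ is radially decreasing, it follows that
\[
\|u\|_{L^2(\B_3\setminus\B_r)}\le C\tau^{2m}
\Big[\Big(\frac8r\Big)^{2m}\frac{w(r/8)}{w(3)}\|u\|_{L^2(\B_r)}
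+\frac{w(4)}{w(3)}\|u\|_{L^2(\B_7)}\Big].
\]
Here $w(r/8)/w(3)\le(24/r)^{10\tau}$ and
$w(4)/w(3)=\big(e(3/4)^{10}\big)^\tau\le e^{-\tau}$. Add $\|u\|_{L^2(\B_r)}$ to
both sides, and apply \eqref{loc1} with $\ell=1/\tau$ at each point of $\B_2$.
We obtain
\begin{align*}
\|u\|_{L^\infty(\B_2)}&\le C\tau^{n/2}\|u\|_{L^2(\B_3)}\\
&\le C\tau^{2m+n/2}
\Big[\Big(\frac{24}r\Big)^{10\tau+2m}\|u\|_{L^\infty(\B_r)}
+e^{-\tau}\|u\|_{L^\infty(\B_7)}\Big].
\end{align*}
For large $C_0$, the factor in front of the bracket is at most $e^{\tau/2}$.
Since $r\le\frac12$, we also have
$e^{\tau/2}(24/r)^{10\tau+2m}\le r^{-C\tau}$. This proves \eqref{threeeq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\tau=C_0M+2\log(2\hat C)$ in Lemma \ref{three}. Since
$\B_1\subset\B_2(x_0)$ and $\B_7(x_0)\subset\B_{10}$, the normalization
\eqref{normal} gives
\[
1\le r^{-C\tau}\|u\|_{L^\infty(\B_r(x_0))}+\frac12 .
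\]
Hence $\|u\|_{L^\infty(\B_r(x_0))}\ge\frac12r^{C\tau}\ge r^{C\tau+1}$, which is
the assertion.
\end{proof}

\section{Quantitative unique continuation at infinity}\label{sec:inf}

\begin{proof}[Proof of Theorem \ref{infty}]
Let $|x_0|=R\ge2$ and $u_R(x)=u(x_0+Rx)$. Then $|u_R|\le\hat C$ and
$|u_R(-x_0/R)|\ge1$, so $u_R$ satisfies \eqref{normal} by continuity. It solves
\eqref{eq} with the coefficients
$V_{\alpha,R}(x)=R^{2m-|\alpha|}V_\alpha(x_0+Rx)$, for which
\[
\|V_{\alpha,R}\|_{L^\infty}\le AR^{2m-|\alpha|}\quad(\alpha\ne0),\qquad
\|V_{0,R}\|_{L^s}\le AR^{2m-n/s}.
\]
The function $j\mapsto\frac{4m-2j}{3m-2j}$ increases on $[0,\frac{3m}{2})$. Its
values at $j=|\alpha|$ and $j=n/s$ are $(2m-|\alpha|)\mu_\alpha$ and
$(2m-n/s)\nu$. So the quantity $M$ for $u_R$ is at most $C(n,m,s,A)R^\Theta$.
Theorem \ref{main} with $r=1/R$ now gives
\[
\|u\|_{L^\infty(\B_1(x_0))}=\|u_R\|_{L^\infty(\B_{1/R})}
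\ge\exp(-CR^\Theta\log R),
\]
with $C=C(n,m,s,A,\hat C)$.
\end{proof}

\end{document}
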